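# Principal Causal Effects in Multi-site Trials without Zero Correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sites of a randomized trial differ both in whose behavior the treatment changes and in how well it works. Methods that use the first kind of variation to separate principal causal effects assume that it is unrelated to the second. We show that this assumption can be dropped when impacts vary through finitely many latent factors and control-group outcome distributions vary freely. The $d$ factors may be correlated with the stratum shares and may act through an unknown nonlinear map. The first $d+1$ moments of a single outcome then identify each site's principal effects, and this count is sharp. With $K$ sites, $n$ units per arm and $N>d$ moments, the minimax rate for these effects is $(n^{-1/2}+K^{-1/d})^{1-d/N}$, up to a logarithm. If impacts on a few higher cumulants are common across sites, mean impacts need no restriction, and positively weighted averages of them can be estimated at the root-$K$ rate from sites of fixed size. The results do not cover binary outcomes.

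## 1 Introduction

Suppose that a program has larger impacts at sites where more participants would otherwise have had a poor alternative. Perhaps such participants gain the most. Or perhaps those sites run better programs. Can a multi-site trial tell these explanations apart? Can it do so when every site-level quantity is estimated from a modest sample?

Yuan, Feller and Miratrix (2018) study this problem in lotteries for Early College High Schools (ECHS). They want separate effects for students who would otherwise attend a low-quality school and a high-quality school. These groups are principal strata (Frangakis and Rubin, 2002), and they cannot be told apart among lottery winners who enroll. The authors regress site-level impacts on site-level stratum shares, assuming zero correlation between the shares and the site-specific effects. They stress that this assumption is strong, and they single out measurement error as the main open problem.

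This paper addresses both difficulties. The starting point is that a trial reveals more than the impact on the mean. Impacts on higher powers of the outcome involve products of the principal effects with each stratum's control-group moments. These moments are identified, and their variation across sites can separate the effects. We obtain three main results.

1. **Identification.** If the impacts on the first $N$ cumulants lie in an unknown set of dimension below $N$, the site-specific principal effects are identified (Theorem 3.4). Dimension $N$ is too large (Proposition 3.5).
2. **Estimation.** A constrained least squares estimator accounts for the sampling error in all site-level quantities. It is minimax rate-optimal up to a logarithm, and it remains accurate when the dimension assumption holds only approximately (Theorems 3.7 and 3.8).
3. **Small sites.** With two strata, suppose only that the impacts on the variance and the third cumulant are common across sites. Then five sites generically identify all mean impacts, and 22 students per arm allow root-$K$ estimation of weighted principal effects. Theorem 5.2 gives the result for any number of strata.

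Several lines of work are close to ours; Section 6 returns to them. First, Reardon and Raudenbush (2013), Kolesár et al. (2015) and de Chaisemartin and Deeb (2024) use independence or orthogonality conditions across sites, while Jiang, Ding and Geng (2016) and Hull (2018) use homogeneity. Second, Kline and Walters (2016) allow selection on gains through a parametric choice model. Third, Kitamura and Laage (2018) identify nonparametric mixtures whose components shift with a continuous covariate. Finally, the covering argument behind Theorem 3.4 comes from the theory of almost surely injective projections (Alberti et al., 2019; Barański, Gutman and Śpiewak, 2020). To our knowledge, the observation that control-group moments supply such a projection is new, as are its consequences for principal effects.

Section 2 introduces the estimands. Section 3 gives the identification and estimation results, and Section 4 relaxes their assumptions. Section 5 treats small sites. Sections 6 and 7 discuss related methods and limitations. The appendices contain the longer proofs.

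## 2 Setup and estimands

Within each site, students are randomized to receive an offer ($Z=1$) or not ($Z=0$), and SUTVA holds. Let $Y(z)$ be the potential outcome. Let $D(z)\in\{e,1,\dots,J\}$ be the school type attended, where $e$ is the program and $1,\dots,J$ are the alternatives. We take $J\ge2$; in the ECHS study, $J=2$. We keep the structural assumptions of Yuan et al. (2018) throughout, with exclusion stated for distributions.

**Assumption 2.1 (Monotonicity and exclusion).** *Every student has $D(1)=D(0)$ or $D(1)=e$. Within each site and each stratum with $D(1)=D(0)$, the outcomes $Y(1)$ and $Y(0)$ have the same distribution.*

An *$s$-Complier* has $D(0)=s\neq e$ and $D(1)=e$. For a given site, let $\pi_s>0$ be the share of $s$-Compliers, and let
$$\tau_s=\mathbb E[Y(1)-Y(0)\mid s\text{-Complier}]$$
be their principal causal effect. Our target is the vector $\tau=(\tau_1,\dots,\tau_J)$ at each site. It determines the population effects $\mathrm{ITT}_s=\mathbb E[\pi_s\tau_s]/\mathbb E[\pi_s]$, where the expectations are over sites. It also determines averages with any other observed weights.

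Fix an integer $N\ge1$, and assume that outcomes have $N$ finite moments within each site. As in Imbens and Rubin (1997), each site identifies the *baseline moments*
$$A_{is}=\pi_s\,\mathbb E[Y(0)^i\mid s\text{-Complier}]=\mathbb E[Y^i1\{D=s\}\mid Z=0]-\mathbb E[Y^i1\{D=s\}\mid Z=1].$$
Let $A=(A_{is})_{0\le i<N,\,s\le J}\in\mathbb R^{NJ}$, and note that $A_{0s}=\pi_s$. Each site also identifies the intent-to-treat effects on powers of the outcome,
$$T_j=\mathbb E[Y^j\mid Z=1]-\mathbb E[Y^j\mid Z=0],\qquad j=1,\dots,N.$$

Let $\lambda_{js}$ be the $j$th cumulant of $Y(1)$ minus the $j$th cumulant of $Y(0)$ among $s$-Compliers. Thus $\lambda_{1s}=\tau_s$, and $\lambda_{2s}$ is the impact on the variance. It is convenient to recode these impacts through the formal power series identity
$$\sum_{j=0}^N\nu_{js}\frac{t^j}{j!}=\exp\Big(\sum_{j=1}^N\lambda_{js}\frac{t^j}{j!}\Big)\pmod{t^{N+1}}.$$
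Then $\nu_{0s}=1$, $\nu_{1s}=\tau_s$ and $\nu_{2s}=\lambda_{2s}+\tau_s^2$. We call $\nu=(\nu_{js})_{1\le j\le N,\,s\le J}$ the site's *impact vector*. The map $\lambda\mapsto\nu$ and its inverse are both polynomial.

Adding cumulants multiplies moment generating series. Together with Assumption 2.1, this gives
$$T_j=\sum_{s=1}^J\sum_{i=0}^{j-1}\binom ji A_{is}\,\nu_{j-i,s},\qquad\text{or in matrix form}\quad T=L(A)\,\nu. \tag{2.1}$$
This identity places no restriction on the joint distribution of $Y(0)$ and $Y(1)$. It has $N$ equations and $NJ$ unknowns. Below, $|\cdot|$ denotes the maximum norm.

## 3 Identification and estimation via low-dimensional impacts

### 3.1 Super-population of sites and the dimension assumption

We first draw sites from a super-population and treat the distribution of $(A,T)$ as known. The first two equations in (2.1) are
$$T_1=\sum_s\pi_s\tau_s,\qquad T_2=\sum_s\pi_s\nu_{2s}+2\sum_sA_{1s}\tau_s.$$
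The usual site-level regression uses only the first. To see what the second adds, suppose that one latent factor, such as program quality, determines all impacts, and that $T_1$ increases with it. Sites with the same shares and the same $T_1$ then have the same quality. Among those sites, $T_2$ is linear in the baseline moments $A_{1s}$, with slopes $2\tau_s$. This is true however quality is related to the shares.

The general result allows any number of factors and needs no monotonicity.

**Assumption 3.1 (Low-dimensional impacts).** *Almost surely, $\nu$ lies in an unknown Borel set of zero $N$-dimensional Hausdorff measure.*

This holds if $\lambda=g(U)$, where $U\in\mathbb R^d$ is unobserved, $d<N$, and $g$ is an unknown locally Lipschitz map. Constant effects are the case $d=0$, $N=1$.

**Assumption 3.2 (Baseline variation).** *Given $\nu$, the vector $A$ has a Lebesgue density.*

This is a relevance condition. The density may depend on $\nu$ in any way, so impacts may be strongly correlated with shares and with control outcomes. The condition only prevents impacts from fixing any feature of $A$ exactly.

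The link between the two assumptions is that (2.1) is triangular in the baseline moments, with multiples of the principal effects on the diagonal.

**Lemma 3.3.** *Let $v\in\mathbb R^{NJ}$ have $|v_{1s}|\ge\varepsilon>0$ for some $s$. For $R>0$ and $\eta\ge0$, the set*
$$\{A\in[-R,R]^{NJ}:|L(A)v|\le\eta\}$$
*has Lebesgue measure at most $(2R)^{N(J-1)}(2\eta/\varepsilon)^N$.*

*Proof.* Fix the baseline moments of the other strata. The map from $(A_{0s},\dots,A_{N-1,s})$ to $L(A)v$ is affine and lower triangular, with diagonal entries $v_{1s},2v_{1s},\dots,Nv_{1s}$. Its determinant is at least $\varepsilon^N$ in absolute value. Change variables, and integrate over the fixed coordinates. ∎

**Theorem 3.4 (Identification).** *Suppose that Assumptions 3.1 and 3.2 hold. Consider any rival super-population that has the same distribution of $(A,T)$ and satisfies Assumption 3.1, possibly with a different set. Then there is a Borel function $t$ such that $\tau=t(A,T)$ almost surely in both. Hence the site-specific principal effects, and all their averages, are identified.*

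*Proof.* Let $\mathcal G$ be the union of the two sets in Assumption 3.1. By inner regularity we may take $\mathcal G$ to be $\sigma$-compact. It has zero $N$-dimensional Hausdorff measure.

Fix $\nu$, $R$ and $\varepsilon$. Let $\mathcal G_\varepsilon$ contain the points $\nu'\in\mathcal G$ whose mean impacts satisfy $|\tau'-\tau|\ge\varepsilon$. Cover $\mathcal G_\varepsilon$ by countably many of its subsets, with diameters $\eta_l$ such that $\sum_l\eta_l^N$ is arbitrarily small. Pick a point $c_l$ in each subset.

Suppose that $A\in[-R,R]^{NJ}$ and $L(A)\nu'=L(A)\nu$ for some $\nu'$ in the $l$th subset. Then $|L(A)(c_l-\nu)|\le C\eta_l$, where $C$ depends only on $(N,J,R)$. By Lemma 3.3, the set of all such $A$ has measure at most a constant times $\sum_l(\eta_l/\varepsilon)^N$. It is therefore null.

Now let $\varepsilon\downarrow0$ and $R\uparrow\infty$, and apply Assumption 3.2. With probability one in the true super-population, every solution $\nu'\in\mathcal G$ of $L(A)\nu'=T$ has $\tau'=\tau$.

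Let $S$ be the set of pairs $(A,T)$ for which solutions in $\mathcal G$ exist and all have the same mean impacts. Call this common value $t(A,T)$. Both $S$ and $t$ are Borel because $\mathcal G$ is $\sigma$-compact. We have shown that $S$ has probability one under the common distribution of $(A,T)$. In either super-population, the actual impact vector is almost surely a solution in $\mathcal G$. So $\tau=t(A,T)$ in both. ∎

The number of moments required does not depend on the number of strata. Moreover, $d$ need not be known when the assumptions hold for all large $N$: take $N$ larger than both the true and the rival dimension. The threshold cannot be improved.

**Proposition 3.5 (Sharpness).** *For every $N\ge1$, there are two super-populations that satisfy Assumption 3.2, have outcomes in $[0,1]$, and generate the same distribution of all observed data. In each, $\nu$ lies in an $N$-dimensional linear subspace. Yet $\mathrm{ITT}_1>0=\mathrm{ITT}_2$ in one, and $\mathrm{ITT}_2>0=\mathrm{ITT}_1$ in the other.*

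Appendix B gives the proof.

**Model checking.** Assumption 3.1 restricts the data. It confines $T$, given $A$, to a Lebesgue-null subset of $\mathbb R^N$.

### 3.2 Estimation

We now observe $K\ge2$ sites, indexed by superscripts, with $n$ students per arm. Let $\hat A^k$ and $\hat T^k$ be the sample versions of $A^k$ and $T^k$.

Fix $1\le d<N$ and $M\ge1$. Call a $K$-tuple of vectors in $[-M,M]^{NJ}$ *simple* if, for every $\eta\in(0,1]$, it can be covered by at most $M\eta^{-d}$ closed balls of radius $\eta$. For example, the values of a Lipschitz map on $[0,1]^d$ are simple when $M$ is large enough. Define
$$(\hat\nu^1,\dots,\hat\nu^K)\in\operatorname*{argmin}_{(v^1,\dots,v^K)\text{ simple}}\ \sum_{k=1}^K|\hat T^k-L(\hat A^k)v^k|^2, \tag{3.1}$$
and set $\hat\tau^k_s=\hat\nu^k_{1s}$. The constraint set is compact, so a measurable minimizer exists.

**Measurement error.** Both sides of this regression are estimated, and their errors are correlated. The bound below accounts for both. It also allows the dimension assumption to fail by an amount $\delta_0\ge0$.

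**Assumption 3.6 (Sampling).**

1. *Students are i.i.d. within each site and arm, and $|Y|\le M$.*
2. *The vectors $\nu^k\in[-M,M]^{NJ}$ are fixed, and some simple tuple $(\bar\nu^k)$ satisfies $K^{-1}\sum_k|\nu^k-\bar\nu^k|^2\le\delta_0^2$.*
3. *Sites are independent, and each $A^k$ has a density bounded by $M$.*

The density in part 3 may differ across sites, and so may depend on $\nu^k$. The super-population model is covered by conditioning on the impact vectors.

**Theorem 3.7 (Upper bound).** *Under Assumption 3.6, let*
$$\delta=\delta_0+n^{-1/2}+(\log K/K)^{1/d}.$$
*There is a constant $C=C(N,J,M,d)$ such that, for every $u\ge1$,*
$$\frac1K\sum_{k=1}^K\mathbb P\{|\hat\tau^k-\tau^k|>u\,\delta^{1-d/N}\}\le C\,u^{-\min(d,2)}.$$
*In particular, $K^{-1}\sum_k\mathbb E|\hat\tau^k-\tau^k|\le C\delta^{1-d/N}$ if $d>1$. If $d=1$, the same bound holds with an extra factor $\log(2+1/\delta)$.*

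When $\delta_0=0$, the estimator is thus consistent as $n$ and $K$ grow at any relative rate. Averages across sites with bounded weights inherit the bound.

**Theorem 3.8 (Lower bound).** *Let $\delta_0=0$, and let $M$ exceed a constant that depends only on $N$ and $J$. There is $c=c(N,J)>0$ such that, for all $n$, all $K$ and every estimator $\tilde\tau$,*
$$\sup\ \frac1K\sum_{k=1}^K\mathbb P\{|\tilde\tau^k-\tau^k|\ge c\,(n^{-1/2}+K^{-1/d})^{1-d/N}\}\ge\frac14.$$
*The supremum is over trials that satisfy Assumption 3.6.*

Appendices A and B give the proofs. With one factor and two moments, the rate is $n^{-1/4}+K^{-1/2}$, up to logarithms. As more moments are covered by the assumptions, the exponent of $n$ approaches $-1/2$. That is the rate we would have if stratum membership were observed.

## 4 Conditional low dimension

The dimension assumption need only hold given observed site characteristics. These may include the shares themselves.

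**Proposition 4.1 (Conditioning).** *Let $0\le m<N$, and let $W$ be an observed site-level vector that includes $A_{is}$ for all $i<m$. Replace Assumptions 3.1 and 3.2 by the following:*

1. *Almost surely, $(W,\nu)$ lies in a Borel set whose section at each value of $W$ has zero $(N-m)$-dimensional Hausdorff measure.*
2. *Given $(W,\nu)$, the vector $(A_{is})_{m\le i<N,\,s\le J}$ has a density.*

*Then Theorem 3.4 holds with $(W,A,T)$ in place of $(A,T)$.*

*Proof.* Hold $W$ fixed. The equations with $j>m$ in (2.1) are triangular in $A_{ms},\dots,A_{N-1,s}$, with diagonal entries $j\nu_{1s}$. So Lemma 3.3 holds for the remaining coordinates with exponent $N-m$. Apply the covering argument to each section, and then condition on $(W,\nu)$. ∎

With $m=1$, impacts may be any function of the shares and covariates, and may also depend on $d$ latent factors. In that case $d+2$ moments suffice.

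We can also let gains vary with the baseline outcome, as in a program that helps weaker students more. Let $\rho_s>0$ be unknown site-specific slopes. Redefine $\lambda_{js}$ as the $j$th cumulant of $Y(1)$ minus that of $\rho_sY(0)$, and define $\nu$ from $\lambda$ as before.

**Proposition 4.2 (Baseline-dependent gains).** *Theorem 3.4 holds with $(\rho,\nu)$ in place of $\nu$ in both assumptions, provided that $A$ is enlarged to include the moments $A_{Ns}$.*

*Proof.* Equation (2.1) becomes
$$T_j+\sum_sA_{js}=\sum_s\sum_{i\le j}\binom ji\rho_s^iA_{is}\nu_{j-i,s}.$$
Subtract the same equations at a rival value $(\rho',\nu')$. If $\rho'_s\ne\rho_s$ for some $s$, the difference is triangular in $A_{1s},\dots,A_{Ns}$, with nonzero diagonal $\rho_s^j-\rho_s'^j$. If $\rho'=\rho$ and $\nu'_{1s}\ne\nu_{1s}$, it is triangular in $A_{0s},\dots,A_{N-1,s}$, with nonzero diagonal $j\rho_s^{j-1}(\nu_{1s}-\nu'_{1s})$.

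Split the rival values into countably many bounded pieces, on each of which one of these diagonals is bounded away from zero. The covering argument applies to each piece, so $\rho_s$ and $\nu_{1s}$ are identified. Finally, $\tau_s=(\rho_s-1)A_{1s}/\pi_s+\nu_{1s}$. ∎

## 5 Unrestricted mean impacts and small sites

We return to the definitions of Section 2. One case of Assumption 3.1 leaves the principal effects entirely free.

**Assumption 5.1 (Common higher-order impacts).** *With $N=J+1$, there are unknown constants $\beta_{js}$ such that $\lambda_{js}=\beta_{js}$ at every site, for $2\le j\le N$ and all $s$.*

Now $\nu=\nu(\tau,\beta)$, and (2.1) consists of $J+1$ polynomial equations in the $J$ unknowns $\tau$. Eliminating $\tau$ leaves one polynomial equation, $H_\beta(A,T)=0$. Appendix C defines $H_\beta$ as a resultant. Its degree in $(A,T)$ is
$$q=N!\,(1+\tfrac12+\dots+\tfrac1N).$$
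Polynomials in $(A,T)$ have unbiased estimators from samples of fixed size, which removes the bias due to measurement error.

**Theorem 5.2 (Few sites or small sites).** *Suppose that Assumption 5.1 holds.*

*(a) Let $K\ge J^2+1$. For every $\beta$, every $\tau^1,\dots,\tau^K$, and Lebesgue-almost every $(A^1,\dots,A^K)$, the pairs $(A^k,T^k)$ determine $\beta$ and all the $\tau^k$.*

*(b) Suppose that sites are i.i.d., outcomes are bounded, and Assumption 3.2 holds. Let each site have $n\ge2q$ i.i.d. students per arm. Then $\omega=(\partial H_\beta/\partial T_N)^2$ is almost surely positive. The vector $\beta$ and the weighted principal effects*
$$\mathbb E[\omega\pi_s\tau_s]\big/\mathbb E[\omega\pi_s]$$
*are identified from such samples. They have $\sqrt K$-consistent, asymptotically normal estimators as $K\to\infty$ with $n$ fixed.*

For $J=2$ we have $q=11$, which gives the counts of five sites and 22 students stated in the introduction. We do not claim that these counts are minimal.

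## 6 Connection to other methods

**Zero correlation and homogeneity.** The approaches of Yuan et al. (2018), Reardon and Raudenbush (2013) and Kolesár et al. (2015) restrict how mean impacts relate to compliance. They leave the rest of the outcome distribution free. We leave that relation free and restrict the dimension of the distributional impacts. Neither set of assumptions contains the other, although both include constant effects when shares vary enough.

Homogeneity (Jiang et al., 2016; Hull, 2018) corresponds to $d=0$. Reardon et al. (2014) and de Chaisemartin and Deeb (2024) correct site-level regressions for sampling error. Theorem 5.2(b) applies the familiar idea of unbiased moment estimation to a new equation, one that remains valid under confounding.

**Mixture models and higher moments.** Model-based principal stratification usually specifies the outcome distribution within strata, and its estimates can be unreliable when components are close (Feller et al., 2016). Kitamura and Laage (2018) avoid parametric components. They allow mixing weights to depend on a covariate, but require each component to keep its shape as the covariate changes. Here control distributions may change shape freely across sites, and no covariate is needed. Our use of higher moments in place of an instrument is in the spirit of Lewbel (2012).

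**Projections of low-dimensional sets.** Generic linear measurements are injective on sets of small dimension (Sauer, Yorke and Casdagli, 1991), with Hölder continuous inverses (Hunt and Kaloshin, 1999). For almost sure recovery, more measurements than dimensions are enough (Alberti et al., 2019; Barański et al., 2020). Tachella, Chen and Davies (2023) study recovery when the set is unknown. Estimator (3.1) resembles the minimum-complexity decoder of Jalali, Maleki and Baraniuk (2014).

In a trial, the measurement matrix $L(A)$ is structured, is estimated with error, and depends statistically on the vector being measured. Lemma 3.3 shows that it nevertheless separates impact vectors that disagree about a principal effect.

## 7 Conclusion

Cross-site variation can identify principal causal effects even when sites are confounded. It is enough that the number of latent dimensions be smaller than the number of moments, provided that baseline distributions vary. We have established this threshold and the corresponding minimax rate, and have given a model in which sites of fixed size suffice.

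There are important limits. For a binary outcome, the impact on the variance is tied to the control mean, so Assumption 3.2 fails for $N\ge2$ apart from trivial cases. The results therefore suit outcomes such as test scores, and do not apply to the on-track indicator in the ECHS analysis. Precision will be poor when the relevant baseline moments vary little, which favors small $N$ in practice.

Two questions remain open. The first is whether (3.1), a nonconvex problem, has an efficiently computable counterpart with the same rate. The second is whether population averages can be estimated faster than site-specific effects in the general model; Theorem 3.8 concerns only the latter.

## Appendix A. Proof of Theorem 3.7

Constants depend only on $(N,J,M,d)$. Errors never exceed $2M$, so the claim is trivial when $\delta$ is bounded away from zero. We may therefore assume that $\delta^{-d/N}\ge\max(4,2M)$.

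Put $\eta=u\delta$ and $\varepsilon=u\delta^{1-d/N}$. We may also assume that $\varepsilon\le2M$. Then $\eta\le1$ and $2\eta\le\varepsilon/2$.

**Step 1: residuals.** Let $r_k=|L(A^k)(\hat\nu^k-\nu^k)|$ and $e_k=|\hat A^k-A^k|+|\hat T^k-T^k|$. Outcomes are bounded, so $\mathbb Ee_k^2\le C/n$. By (2.1) and the bounds on $A^k$, $\hat\nu^k$ and $\bar\nu^k$,
$$r_k\le|\hat T^k-L(\hat A^k)\hat\nu^k|+Ce_k,\qquad |\hat T^k-L(\hat A^k)\bar\nu^k|\le Ce_k+C|\nu^k-\bar\nu^k|.$$
The tuple $(\bar\nu^k)$ is feasible in (3.1). Hence $K^{-1}\sum_k\mathbb Er_k^2\le C\delta^2$. By Markov's inequality, the expected fraction of sites with $r_k>\eta$ is at most $Cu^{-2}$.

**Step 2: a fixed codebook.** A *codebook* is a set of at most $M\eta^{-d}$ points of $\eta\mathbb Z^{NJ}\cap[-M-2,M+2]^{NJ}$. The estimated tuple is simple, so some codebook has a point within $2\eta$ of every $\hat\nu^k$.

If $r_k\le\eta$ and $|\hat\tau^k-\tau^k|>\varepsilon$, that point $c$ satisfies
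$$\max_s|c_{1s}-\tau^k_s|\ge\varepsilon/2,\qquad |L(A^k)(c-\nu^k)|\le C\eta. \tag{A.1}$$
For a fixed codebook, let $\xi_k$ indicate that one of its points satisfies (A.1). The $\xi_k$ are independent. Lemma 3.3, the density bound and a union bound give
$$\mathbb E\xi_k\le C\eta^{-d}(\eta/\varepsilon)^N=Cu^{-d}.$$
It follows that $\mathbb E\exp(\sum_k\xi_k)\le\exp(CKu^{-d})$.

**Step 3: all codebooks.** Let $Q$ be the number of codebooks. Since $\delta^{-d}\le K/\log K$ and $\log(2/\eta)\le C\log K$,
$$\log Q\le C\eta^{-d}\log(2/\eta)\le CKu^{-d}.$$
By Jensen's inequality, and bounding a maximum of exponentials by their sum,
$$\mathbb E\max_{\text{codebooks}}\sum_k\xi_k\le\log Q+CKu^{-d}\le CKu^{-d}.$$
Adding the bound from Step 1 proves the tail inequality. Integrating it over $1\le u\le2M\delta^{d/N-1}$ gives the bounds on the mean. ∎

## Appendix B. Proofs of Proposition 3.5 and Theorem 3.8

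**A family of trials.** Given $N$ prescribed moments, there is a unique polynomial of degree at most $N$ on $[0,1]$ that integrates to one and has those moments. It is affine in the moments. It exceeds $1/2$ when they are close to the moments of the uniform distribution. We use these polynomials as outcome densities.

Let $A^0$ be the baseline vector with shares $1/(2J)$ and uniform control outcomes. Draw $A$ uniformly from a small box around $A^0$, and define a site as follows.

- Each Complier stratum has the control density whose moments are $A_{is}/A_{0s}$ for $i<N$, and whose $N$th moment is $1/(N+1)$.
- For small $\nu$, each Complier stratum has the treated density whose first $N$ moments are implied by $\nu$.
- All other students attend option 1 and have uniform outcomes in both arms.

The control arm depends only on $A$. In the treated arm, the outcome density of program participants is a polynomial whose moments are fixed by $(A,T)$. So the observed distribution at a site depends on $(A,\nu)$ only through $(A,T)$.

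For fixed $A$, this density is affine in $T$ and bounded below. The chi-squared divergence for one student is therefore at most $C|T-T'|^2$. The total variation distance for a whole site is at most $C\sqrt n\,|T-T'|$.

Let $L_s(A)$ be the $N\times N$ block of $L(A)$ that belongs to stratum $s$. It is triangular with diagonal $\pi_s$, and $L_1(A^0)=L_2(A^0)$.

**Proof of Proposition 3.5.** Draw $v$ uniformly from $[r,2r]^N$, independently of $A$, with $r>0$ small. In the first super-population, give stratum 1 the impact vector $v$. In the second, give stratum 2 the impact vector $L_2(A)^{-1}L_1(A)v$. Set all other impacts to zero.

Both have $T=L_1(A)v$, so their observed distributions agree. In both, $A$ and the nonzero block of $\nu$ have a joint density, which gives Assumption 3.2. The nonzero principal effects are $v_1>0$ and $\pi_1v_1/\pi_2>0$, respectively. ∎

**Proof of Theorem 3.8.** Shrink the box so that, for every $A$ in it, the uniform distributions on $L_1(A)[1,2]^N$ and $L_2(A)[1,2]^N$ are within total variation $1/4$. Put
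$$h=\max(n^{-1/2},K^{-1/d}),\qquad r=c_0h^{1-d/N},$$
with $c_0$ small.

Independently at each site, draw a fair label $\ell\in\{1,2\}$ and a vector $v$ uniform on $[r,2r]^N$. If $h=n^{-1/2}$, round $v$ to a regular grid in this cube, with mesh at most $c_1h$ and at most $(2+r/(c_1h))^N$ points. Give stratum $\ell$ the impact vector $v$, and set the other impacts to zero. Draw $A$ independently as above.

Every realization is simple when $M$ is large enough. Indeed, it has at most $Ch^{-d}$ distinct points, which gives the covering bound for $\eta<h$. For $h\le\eta\le1$, the two cubes can be covered by
$$2(1+r/\eta)^N\le C(1+h^{N-d}\eta^{-N})\le C\eta^{-d}$$
balls. Thus Assumption 3.6 holds for every realization of the impacts.

Without rounding, the distributions of a site's data given $\ell=1$ and given $\ell=2$ are within total variation $1/4$. For small $c_1$, rounding moves each by at most $1/8$. They are therefore within $1/2$ of each other. The other sites are independent of this site and of its label.

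Now $\tau_1\ge r$ if $\ell=1$, and $\tau_1=0$ if $\ell=2$. So any estimator errs by at least $r/2$ with probability at least $1/4$. Averaging over sites and over the random impacts proves the claim. ∎

## Appendix C. Proof of Theorem 5.2

**Step 1: dimension counts.** Consider an algebraic family of dimension $p$ of linear systems in $A\in\mathbb C^{NJ}$, each of rank greater than $p$. The vectors $A$ that solve at least one system form a constructible set of dimension below $NJ$. Its real points are thus Lebesgue-null.

Two facts supply the ranks. If some $v_{1s}\ne0$, then $A\mapsto L(A)v$ has rank $N$, and its first $J$ coordinates have rank $J$. If $v\ne0$, the map is nonzero, because every entry of $v$ appears as a coefficient in its last coordinate.

Fix $(\tau,\beta)$, and write $\nu_\tau$ and $\nu_\beta$ for the Jacobians of $\nu(\tau,\beta)$. Each of the following holds for $A$ outside a proper algebraic set.

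1. For a given $b$, the equation $L(A)\{\nu(\tau',b)-\nu(\tau,\beta)\}=0$ has no complex solution $\tau'$ with $(\tau',b)\ne(\tau,\beta)$. The values $\tau'\ne\tau$ form a $J$-dimensional family of systems of rank $N>J$. The value $\tau'=\tau$, with $b\ne\beta$, gives one nonzero system.
2. For a given $\dot b\ne0$, the equation $L(A)(\nu_\tau\dot\tau+\nu_\beta\dot b)=0$ has no solution $\dot\tau$. The count is the same, because the first-order entries of the vector in parentheses equal $\dot\tau$, and $\nu_\beta\dot b\ne0$.
3. The first $J$ rows of $L(A)\nu_\tau$ form an invertible matrix. A null vector ranges over a projective space of dimension $J-1$, and each one imposes a system of rank $J$.

**Step 2: part (a).** By fact 1, for each $b\ne\beta$, the real vectors $A^k$ at which site $k$ is compatible with $b$ form a semialgebraic set of dimension at most $NJ-1$. The vector $b$ has $J^2$ entries. So the tuples $(b,A^1,\dots,A^K)$ with $b\ne\beta$ and all sites compatible have dimension at most
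$$J^2+K(NJ-1)<KNJ.$$
Their projection onto $(A^1,\dots,A^K)$ is null, so $\beta$ is determined. Fact 1 with $b=\beta$ then determines each $\tau^k$.

**Step 3: the resultant.** Let $F_j(\tau')=\{L(A)\nu(\tau',b)\}_j-T_j$. This polynomial has degree $j$ and leading form $\sum_s\pi_s\tau_s'^{\,j}$.

The leading forms with $j\le J$ have no common nonzero complex root. To see this, group the equal nonzero coordinates of such a root. The Vandermonde determinant then forces a sum of positive shares to vanish.

Let $H_b(A,T)$ be the resultant of the homogenizations of $F_1,\dots,F_N$. We use three standard properties (Cox, Little and O'Shea, 2005, Chapter 3, Theorems 2.3, 3.1 and 3.4):

- The resultant is a polynomial in the coefficients that vanishes exactly when the homogenized equations have a common nonzero complex root.
- It is homogeneous of degree $N!/j$ in the coefficients of $F_j$.
- When the leading forms of $F_1,\dots,F_J$ have no common nonzero root, it equals $\prod F_N(\tau')$ times a nonzero factor that depends only on those forms. The product is over the complex roots of $F_1,\dots,F_J$, with multiplicity.

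The coefficients are linear in $(A,T)$, so $H_b$ has degree $q$. We also have the polynomial identity
$$H_\beta\big(A,\,L(A)\nu(\tau,\beta)\big)=0. \tag{C.1}$$

By fact 1 and Assumption 3.2, $H_b(A,T)\ne0$ almost surely for each $b\ne\beta$. By fact 3, $\tau$ is almost surely a simple root of $F_1,\dots,F_J$ at $b=\beta$. By fact 1, no other root has $F_N=0$. The product formula then gives $\partial H_\beta/\partial T_N\ne0$, so $\omega>0$ almost surely.

In (2.1), the moment $A_{N-1,s}$ enters only $T_N$, with coefficient $N\tau_s$. Differentiating (C.1) in this moment gives
$$\omega\,\tau_s=-\frac1N\,\frac{\partial H_\beta}{\partial T_N}\,\frac{\partial H_\beta}{\partial A_{N-1,s}}. \tag{C.2}$$

**Step 4: identification in part (b).** Each coordinate of $(A,T)$ has an unbiased estimator based on one treated and one control student. Multiplying such estimators over disjoint pairs gives a bounded unbiased estimator of any polynomial of degree at most $n$.

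Hence $\Psi(b)=\mathbb E[H_b(A,T)^2]$ is identified when $n\ge2q$, and $\beta$ is its only zero. Any rival model satisfying Assumption 5.1 makes $\Psi$ vanish at its own value of $\beta$, so the two values agree. By (C.2), the quantities $\omega\pi_s\tau_s$ and $\omega\pi_s$ are polynomials in $(A,T)$ of degree below $2q$. Their expectations are therefore identified as well.

**Step 5: estimation.** The Hessian of $\Psi$ at $\beta$ is $2\,\mathbb E[\nabla_bH\,\nabla_bH^\top]$. Suppose that $\dot b^\top\nabla_bH=0$ almost surely for some $\dot b\ne0$. Differentiating (C.1) in $\tau$ and in $\beta$ shows that the nonzero vector $\nabla_TH$ is orthogonal to the columns of $L(A)\nu_\tau$ and to $L(A)\nu_\beta\dot b$.

By fact 3, those columns span a hyperplane. So $L(A)\nu_\beta\dot b$ lies in their span, contradicting fact 2. The Hessian is thus positive definite.

Average the unbiased estimators over sites to obtain $\hat\Psi(b)$. This is a polynomial in $b$ whose coefficients are means of bounded i.i.d. variables. Minimize it over a compact set that has $\beta$ in its interior. The minimizer $\hat\beta$ is consistent because $\beta$ is the unique minimizer of $\Psi$. By the implicit function theorem, it is a smooth function of the coefficients with probability tending to one.

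Finally, evaluate at $\hat\beta$ the unbiased estimators of $\mathbb E[\omega\pi_s\tau_s]$ and $\mathbb E[\omega\pi_s]$, and take their ratio. The central limit theorem and the delta method complete the proof. ∎
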